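# Inhomogeneous Kibble-Zurek mechanism: exact threshold and vortex density in a weakly fluctuating Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inhomogeneous Kibble-Zurek mechanism estimates the number of vortices formed in a trapped gas by assigning the homogeneous density to every region where the transition front outruns the freeze-out velocity. We replace this estimate by an asymptotically exact law for the nonlinear stochastic Gross-Pitaevskii equation, valid at any damping $\gamma$ for wide traps and weak noise. Above an explicit threshold velocity, we obtain in closed form the density of vortices entering the condensate, whatever the initial state. Below it, we prove that an initially vortex-free front lets no vortex through for an exponentially long time. The mean-field exponents $2$ and $5/4$ proposed for harmonic and toroidal traps follow, with logarithmic corrections and exact prefactors. At weak damping the threshold exceeds the usual estimate by a factor of order $1/\gamma$, and the number of vortices nucleated in the causal region of a harmonic trap is smaller by a factor of order $\gamma^2$.

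## 1. Introduction

A system driven through a continuous phase transition falls out of equilibrium within a time $\hat t$ of the critical point. The Kibble-Zurek mechanism identifies the correlation length $\hat\xi$ at that time with the size of the domains that choose their phase independently [1,2]. The resulting vortex density is $1/(f\hat\xi^2)$, where $f$ is left undetermined.

In a trap the transition spreads as a front of speed $v_F$, and a slow front allows the ordered region to impose its phase on the rest [3-6]. Del Campo, Retzker and Plenio [7] applied this inhomogeneous Kibble-Zurek mechanism (IKZM) to the spontaneous vortices observed in [8]. They took the density to be $1/(f\hat\xi^2)$ where $v_F>\hat v=\hat\xi/\hat t$, and zero elsewhere. With mean-field exponents, the vortex number then depends on the quench time as $\tau_Q^{-2}$ in a harmonic trap and as $\tau_Q^{-5/4}$ in a toroidal one. This remains the standard prescription [9]. Experiments have since seen the suppression of vortices away from the trap centre [10], but also quantitative departures from the prescription [11].

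Several parts of a dynamical theory are known. In a uniform system, weak noise delays ordering by a logarithmic factor [12,13], and defects can be counted as zeros of a Gaussian field [12,14]. Liu *et al.* [15] solved the linearized stochastic Gross-Pitaevskii equation without the trap and compared it with trapped simulations. Dziarmaga, Laguna and Zurek [4] found numerically that the threshold for kinks depends on the noise. Noiseless fronts lag behind a moving ramp [5] and settle where the instability changes from convective to absolute [16,17]. Noise can sustain structures in a convectively unstable region [18]. To our knowledge, neither the vortex density as a function of $v_F$ nor its threshold has been derived from the nonlinear stochastic dynamics of a Bose gas.

Here we derive both. The main step is to prove that, above the threshold, the saturated condensate cannot affect the growing fluctuations ahead of it. This requires no knowledge of the state of the condensate.

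## 2. The homogeneous mechanism

We use the stochastic Gross-Pitaevskii equation [19] in $d=2$ or $3$ dimensions, with a linear ramp of the chemical potential at rate $\dot\mu\propto1/\tau_Q$:

$$
\hbar\,\partial_t\psi=(\gamma+i)\Big[\frac{\hbar^2\nabla^2}{2M}+\dot\mu t-V-g|\psi|^2\Big]\psi+\eta . \tag{1}
$$

The complex Gaussian noise has strength $2\hbar\gamma k_BT$. It is white in time, and white in space up to a smooth momentum cutoff, which replaces the usual projector. The freeze-out scales are [15]

$$
\hat\mu=\sqrt{\frac{\hbar\dot\mu}{\gamma}},\qquad \hat t=\frac{\hbar}{\gamma\hat\mu},\qquad \hat\xi=\frac{\hbar}{\sqrt{2M\hat\mu}} .
$$

The strength of the fluctuations at freeze-out is measured by

$$
\theta=\frac{gk_BT}{\hat\mu^2\hat\xi^d},\qquad \Lambda=\ln\frac1\theta .
$$

We study the mean-field regime $\Lambda\gg1$.

For $V=0$, the linearized equation gives a correlation function proportional to $\theta\exp[(t/\hat t)^2-r^2\hat t/(8t\hat\xi^2)]$, up to powers of $t$ [15]. It saturates at $t\simeq\Lambda^{1/2}\hat t$. The density of zeros of the Gaussian field [14] is then

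$$
n_{\rm hom}=\frac{1}{8\pi\Lambda^{1/2}\hat\xi^2}. \tag{2}
$$

Accordingly, we measure time in units of $\Lambda^{1/2}\hat t$, energy and $g|\psi|^2$ in units of $\Lambda^{1/2}\hat\mu$, and length in units of $\Lambda^{3/4}\hat\xi$. With

$$
h=1/\Lambda,\qquad \beta=1/\gamma,\qquad D=1+i\beta,
$$

Eq. (1) becomes

$$
h\,\partial_t\psi=D\big[h^2\nabla^2+t-V-|\psi|^2\big]\psi+\eta,\qquad
\eta=\mathcal A\int d^dp\;e^{-\ell^2p^2+ip\cdot x/h}\,b(p,t). \tag{3}
$$

Here $b$ is a unit circular complex white noise and $\mathcal A^2=2(2\pi)^{-d}h^{2-d/4}e^{-1/h}$. The cutoff $\ell>0$ is fixed and drops out of the results. The value $\beta=0$ gives the overdamped Ginzburg-Landau equation and is included throughout.

## 3. The inhomogeneous mechanism

### 3.1 Threshold velocity and vortex density

A wide trap has the form $V(x)=R\,U(x/R)$, with $U\ge0$ and $R\to\infty$. For $d=3$ we take $U$ even in $x_3$ and, as in [7], count the vortices piercing the equatorial plane.

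Choose a point of this plane as the origin and measure time from its crossing of the transition. With $x_1$ along the gradient, $t-V=m+O(|x|^2/R)$, where

$$
m=t-ax_1,\qquad a=|\nabla V|=\Lambda^{1/4}\hat v/v_F .
$$

A plane wave $e^{ip\cdot x/h}$ injected at time $t-s$ evolves under $h\partial_t=D(h^2\nabla^2+m)$ into $e^{S/h}$, with

$$
S=ip\cdot x+D\big(ms-\tfrac12s^2-p^2s\big)-iaD^2p_1s^2+\tfrac13a^2D^3s^3 . \tag{4}
$$

This is checked by substitution. In terms of $P=p-\beta as\,e_1$,

$$
\operatorname{Re}S=A(m,s)-sP^2,\qquad A(m,s)=ms-\tfrac12s^2+\tfrac13a^2s^3 . \tag{5}
$$

For $0\le m\le1/(4a^2)$, let $s(m)$ be the smaller root of $m-s+a^2s^2=0$, and put $A(m)=A(m,s(m))$. For $m<0$ put $A(m)=0$. Then $A(m)$ is the maximum of $A(m,s)$ over $0\le s\le1/(2a^2)$, and with $m_+=\max(m,0)$,

$$
m_+\le A'(m)\le2m_+ . \tag{6}
$$

The amplified noise becomes of order one at the point $m_s$ where $A(m_s)=1/2$. Setting $u=2a^2s(m_s)\in[0,1]$, this condition gives

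$$
s(m_s)=\big(1-\tfrac23u\big)^{-1/2},\qquad m_s=\big(1-\tfrac12u\big)s(m_s),\qquad a^2=\tfrac12u\sqrt{1-\tfrac23u}\,. \tag{7}
$$

The last relation is increasing and defines $u(a)$. One has $\sqrt3/2\le m_s\le1$.

The noise competes with invasion by the existing condensate. The linear spreading speed $2|D|\sqrt m$ [20] equals the front speed $1/a$ at

$$
m_c=\frac1{4|D|^2a^2}.
$$

By (7), $m_s/m_c=|D|^2u(2-u)$. Thus the noise saturates first precisely when $u<u_c$, that is, when $a<a_c$ or $v_F>v_c$, where

$$
u_c=1-\frac1{\sqrt{1+\gamma^2}},\qquad a_c^2=\tfrac12u_c\sqrt{1-\tfrac23u_c}\,,\qquad v_c=\frac{\Lambda^{1/4}\hat v}{a_c}. \tag{8}
$$

This comparison only suggests the threshold. Theorems 1 and 2 establish it.

To count vortices as they enter the condensate, we observe each point just before it saturates, at the laboratory time

$$
t_{\rm obs}(x)=V(x)+m_s(a(x))-\delta,\qquad \delta=h\ln^2(1/h).
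$$

By then the amplitude has grown from about $e^{-\Lambda/2}$ to $e^{-O(\ln^2\Lambda)}$. We tile the plane with squares of side $h$, which is the scale of the healing length. A square holds a vortex if $\psi(x,t_{\rm obs}(x))$ has no zero on its perimeter and has nonzero winding around it.

**Theorem 1.** *Let $\Omega$ be a compact plane region whose boundary has zero area. Suppose that $U$ is $C^2$ near $\Omega$ and that $|\nabla U|<a_c$ on $\Omega$. For any solution of (3) defined for $t\ge-R$, the number $N$ of vortices in $R\Omega$ satisfies*

$$
\lim_{h\to0}\limsup_{R\to\infty}\Big|\frac{h\langle N\rangle}{R^2}-\frac1{8\pi}\int_\Omega F(|\nabla U|)\,d^2x\Big|=0,
$$

*where*

$$
F(a)=\sqrt{\frac{1-2u/3}{1-u}}\;\sqrt{(1-u)^2+u^2/\gamma^2}\,,\qquad u=u(a). \tag{9}
$$

*If $\nabla U\neq0$ almost everywhere, the average may be moved outside the modulus, so that $N$ is self-averaging.*

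In physical units the local vortex density is $n=F\,n_{\rm hom}$.

### 3.2 Decoupling from the condensate

Below, $C$ and $c$ are positive constants independent of $h$ and $R$. In this section they are uniform on compact subsets of $0\le a<a_c$.

Let $\alpha(s)$ decrease smoothly from $1$ for $s\le s_1$ to $0$ for $s\ge s_2$, with $s_1<s_2$ to be chosen. The linear response to recent noise is the Gaussian field

$$
\phi(x,t)=\frac{\mathcal A}{h}\int_0^\infty ds\,\alpha(s)\int d^dp\;e^{-\ell^2p^2+S/h}\,b(p,t-s). \tag{10}
$$

It obeys $h\partial_t\phi=D(h^2\nabla^2+m)\phi+\eta+q$, where $q$ is (10) with $\alpha$ replaced by $h\alpha'$.

We write $X\preceq Y$ if $|X|\le h^{-C}Y$ outside an event of probability at most $e^{-1/h^2}$, uniformly on a space-time region where $m$ is bounded and whose diameter is at most $e^{C/h}$. Then

$$
\phi\preceq\exp\frac{\max_{0\le s\le s_2}A(m,s)-\frac12}{h},\qquad
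q\preceq\exp\frac{\max_{s_1\le s\le s_2}A(m,s)-\frac12}{h}. \tag{11}
$$

Indeed, (5) bounds the standard deviations by these exponentials, up to powers of $h$. On a cube of side $h$, it bounds the increments with an extra factor $|\Delta x|+|\Delta t|^{1/2}$. Dudley's entropy bound therefore controls the mean supremum on the cube. The Borell-TIS inequality, ${\rm Prob}(\sup X>\langle\sup X\rangle+\lambda)\le\exp(-\lambda^2/2\sup{\rm Var}X)$, and a union bound give (11); see [21] for both tools.

The remainder $z=\psi-\phi$ solves an equation without white noise:

$$
h\,\partial_tz=D(h^2\nabla^2+m)z-D|\psi|^2\psi-q+O(|x|^2/R)\,\psi . \tag{12}
$$

Our first estimate on $z$ is independent of initial and boundary data.

**Lemma 1.** *Suppose that $|\phi|$, $|q|$ and $|m|$ are at most $B\ge1$ on a space-time cylinder of radius and duration $h$. Then, for $R$ large, $|z|+h|\nabla z|\le CB^C$ at the centre of its final time slice.*

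*Proof.* Rescale space and time by $h$. Equation (12) becomes

$$
z_t=D(\nabla^2z-|z|^2z)+j,\qquad |j|\le CB^3(1+|z|^2).
$$

Let $\zeta$ be a cutoff vanishing near the bottom and sides of the cylinder. Multiplying by $\zeta^4\bar z$ and using $\operatorname{Re}D=1$ gives

$$
\frac12\frac d{dt}\int\zeta^4|z|^2+\int\zeta^4\Big(\frac12|\nabla z|^2+|z|^4\Big)\le C\int\zeta^2|z|^2+CB^3\int\zeta^4(|z|+|z|^3).
$$

By Young's inequality the right side is at most $\frac12\int\zeta^4|z|^4+CB^{12}$. Hence $E=|\nabla z|^2+|z|^4/2$ has space-time integral at most $CB^{12}$ on a smaller cylinder.

Take a new cutoff supported there. Since $\nabla^2z-|z|^2z=(z_t-j)/D$,

$$
\frac d{dt}\int\zeta^2E\le-\frac2{|D|^2}\int\zeta^2|z_t|^2+C\int\zeta|z_t|\,(|j|+|\nabla z|)+C\int\zeta E
\le C\int_{{\rm supp}\,\zeta}(E+|j|^2).
$$

The local $H^1$ norm of $z$ is therefore at most $CB^C$ at each time. For $d\le3$ the same holds for its $L^6$ norm, and hence for the $L^2$ norm of $z_t-D\nabla^2z$.

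Finally, apply Duhamel's formula twice, with further cutoffs. The integrable bound $\|e^{tD\nabla^2}\|_{2\to\infty}\le Ct^{-d/4}$ controls $z$. The bound $\|\nabla e^{tD\nabla^2}\|_{\infty\to\infty}\le Ct^{-1/2}$ then controls $\nabla z$. The cutoff terms lie away from the point of evaluation, where the kernel is smooth. ∎

The next lemma expresses causality. It uses an exponential weight in the manner of Agmon [22], because (12) has no maximum principle when $\beta\neq0$.

**Lemma 2.** *Let $w(m)$ be bounded, Lipschitz and nondecreasing, and let it vanish for $m\ge m_1$. Suppose that*

$$
m-w'+\frac{w'^2}{4m_c}\le-c<0\qquad\text{for }m<m_1, \tag{13}
$$

*and that $|\phi|^3+|q|\preceq e^{w(m)/h}$ for $m\le m_1+O(h)$. Then, for $R$ large, $|z|+|\nabla z|\preceq e^{w(m)/h}$ for $m\le m_1$.*

*Proof.* To estimate $z$ at $(x_0,t_0)$, set

$$
W=w(m)+\epsilon_1(|x-x_0|+|t-t_0|),\qquad Q=(e^{-W/h}-1)_+ .
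$$

The set $\mathcal D=\{W<0\}$ is bounded and lies in $\{m<m_1\}$. Lemma 1 gives $z\preceq1$ on it. For a small fixed $\epsilon_1$, condition (13) implies

$$
m-\partial_tW+|D|^2|\nabla W|^2\le-c/2\quad\text{on }\mathcal D .
$$

Multiply (12) by $Q^2\bar z$, integrate over space and take the real part. Completing a square, the Laplacian contributes at most $|D|^2h^2\int|\nabla Q|^2|z|^2$. The cubic term obeys

$$
-\operatorname{Re}(D|\psi|^2\psi\bar z)\le|\psi|^2|z|\,(|D||\phi|-|z|)\le C|\phi|^3|z|,
$$

since the middle expression is positive only when $|z|<|D||\phi|$. All sources together thus contribute at most $\int Q^2|z|J$, with $J\preceq e^{W/h}$. This includes the last term of (12) once $R$ is large.

On $\mathcal D$, every first derivative satisfies $h\,\partial Q=-(Q+1)\,\partial W$. It follows that

$$
\frac h2\frac d{dt}\int Q^2|z|^2\le\int_{\mathcal D_t}\Big\{\Big[-\frac c2Q^2+C(Q+1)\Big]|z|^2+Q^2|z|J\Big\}
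\le C\int_{\mathcal D_t}\big(|z|^2+Q^2J^2\big)\preceq1,
$$

where $\mathcal D_t$ is the time slice of $\mathcal D$. Because $Q$ vanishes at early times, $\int_{\mathcal D_t}e^{-2W/h}|z|^2\preceq1$ for all $t$.

To obtain a pointwise bound we use the interior estimate for constant-coefficient parabolic systems [23]. If $|z_t-D\nabla^2z|\le B|z|+J$ on a cylinder of radius $l\le B^{-1/2}$ and duration $l^2$, then at the centre of its final slice

$$
|z|+l|\nabla z|\le C\big(l^{-d/2}\sup_t\|z\|_2+l^2\sup J\big).
$$

In the variables of Lemma 1 this applies with $B=h^{-C}$. If $w\le-Ch$ at $(x_0,t_0)$, the cylinder lies in $\mathcal D$ and $W/h$ varies by $O(1)$ across it, which proves the claim. Otherwise Lemma 1 suffices. ∎

Now let $a<a_c$. Choose $\epsilon>0$ with $\epsilon\le m_s/5$ and $m_s+2\epsilon\le m_c$. Take $s_1=2(m_s+\epsilon)$, $s_2=s_1+\epsilon$, $m_1=m_s$ and

$$
w(m)=(m+\epsilon)_+^2-(m_s+\epsilon)^2\qquad(m\le m_s). \tag{14}
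$$

There are three hypotheses to check.

1. For $0\le m+\epsilon\le m_c$, the left side of (13) is $-\epsilon-(m+\epsilon)[1-(m+\epsilon)/m_c]\le-\epsilon$. For $m<-\epsilon$ it equals $m$.
2. Since $s_2\le2m_c\le1/(2a^2)$, the first maximum in (11) is $A(m)$. By (6) and $\epsilon\le m_s/5$, we have $3[A(m)-\frac12]\le-\frac32(m_s^2-m_+^2)\le w(m)$.
3. For $s_1\le s\le s_2$, we have $A(m,s)-\frac12=A(m_s,s)-\frac12-s(m_s-m)\le-s_1(m_s-m)$. This is at most $w(m)$, because (14) is convex.

At the observation point $m_0=m_s-\delta$, Lemma 2 therefore gives $z\preceq e^{-(2m_s+\epsilon)\delta/h}$. By (5), (6) and Laplace's method, the standard deviation $\sigma$ of $\phi$ there is at least $h^Ce^{-2m_s\delta/h}$. Hence

$$
z/\sigma\preceq e^{-\epsilon\ln^2(1/h)}, \tag{15}
$$

which is smaller than any power of $h$.

### 3.3 Counting the vortices

Across one square, the observation surface differs from $t=m_0+ax_1$ by $O(1/R)$. We may therefore work on this plane.

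Let $s_*=s(m_0)$. Restricting (10) smoothly to ages near $s_*$ changes $\phi/\sigma$ by an exponentially small amount and makes it smooth in time. With this restriction, define

$$
\Phi(X)=\sigma^{-1}e^{-i\beta as_*x_1/h}\,\phi(x,m_0+ax_1),\qquad x=\sqrt h\,X .
$$

The phase factor does not affect windings.

The covariances of $\Phi$ and its derivatives are averages over $(s,P)$, weighted by the squared modulus of the kernel in (10). By (5) and Laplace's method, $(s-s_*)/\sqrt h$ and the components of $P/\sqrt h$ converge with all moments to independent centred Gaussians. Their variances are $1/[2(1-u)]$ and $1/(4s_*)$, respectively.

Moving along the surface keeps $m$ and the injection time fixed, so $ds/dx_1=a$. The derivatives $\partial/\partial X_j$ therefore multiply the kernel by $K_j/\sqrt h$, where $K_2=iP_2$ and

$$
K_1=ip_1+a\,\partial_sS-i\beta as_*
=iP_1+i\beta a(s-s_*)+aD\big[m_0-s+a^2s^2-2iasP_1-P^2\big].
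$$

To first order about the maximum this factorizes:

$$
K_1\simeq(1-Du)\,[\,iP_1-a(s-s_*)\,].
$$

Consequently $\Phi_0=\Phi(0)$ and $\Phi_j=\partial_j\Phi(0)$ converge to independent circular Gaussians with variances

$$
1,\qquad \lambda_1=|1-Du|^2\Big[\frac1{4s_*}+\frac{a^2}{2(1-u)}\Big]=\frac{|1-Du|^2}{4s_*(1-u)},\qquad\lambda_2=\frac1{4s_*}. \tag{16}
$$

The same argument shows that all higher derivatives have bounded variance. The factor $|1-Du|$ arises from following the front and would be missed by counting zeros at a fixed time.

A square has side $\sqrt h$ in the variable $X$. By (15), Taylor's theorem and Gaussian tails, the normalized field $\psi$ on it equals

$$
\Phi_0+\Phi_1X_1+\Phi_2X_2+O(h\ln(1/h)),
$$

except with probability smaller than any power of $h$.

The winding is that of the affine part unless this part comes within $O(h\ln(1/h))$ of zero on the perimeter. Given $\Phi_1$ and $\Phi_2$, that event confines $\Phi_0$ to a thin neighbourhood of a curve of length $O(\sqrt h\,(|\Phi_1|+|\Phi_2|))$. The conditional density of $\Phi_0$ is bounded, so the event has probability $O(h^{3/2}\ln(1/h))=o(h)$.

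The affine part winds exactly when $-\Phi_0$ lies in a parallelogram of area $h|\operatorname{Im}\bar\Phi_1\Phi_2|$ centred at the origin. By dominated convergence, a square holds a vortex with probability

$$
\frac h\pi\big\langle|\operatorname{Im}\bar\Phi_1\Phi_2|\big\rangle+o(h)=\frac{h\sqrt{\lambda_1\lambda_2}}{2\pi}+o(h)=\frac{hF(a)}{8\pi}+o(h).
$$

Summing over the $h^{-2}$ squares per unit area gives $\langle N\rangle$.

For self-averaging, replace each vortex indicator by that of the affine part. This changes $hN/R^2$ by $o(1)$ in mean modulus. Two of the new indicators depend on disjoint time intervals of the noise whenever $|V(x)-V(x')|>C$, and are then independent. If $\nabla U\ne0$ almost everywhere, the level sets of $U$ have zero area, so the fraction of dependent pairs vanishes as $R\to\infty$. The variance of the normalized count vanishes with it. This proves Theorem 1. ∎

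## 4. Below the threshold: a front without vortices

Above $v_c$, vortices form however well ordered the condensate was initially. We now show that this fails at every lower speed.

Take $V=ax_1$ with $a>a_c$, and periodic transverse directions of length $L\ge1$. The transverse momentum integrals become sums, which leaves (11) unchanged. Put

$$
\psi=e^{ikx_1/h}\chi(m,x_\perp,t),\qquad k=2\beta am_c,\qquad y=m_c-m,\qquad\rho=e^{4m_cy/h}.
$$

This boost makes the coefficient of the drift term real. Without noise, (3) becomes

$$
h\,\partial_t\chi=-D\,\mathcal G[\chi],\qquad
\mathcal G[\chi]=-\frac{h^2}{\rho}\nabla\!\cdot(\rho\nabla\chi)-(m-k^2-|\chi|^2)\chi . \tag{17}
$$

Here $\mathcal G$ is the gradient, in the scalar product with weight $\rho$, of

$$
\mathcal E[\chi]=\int\rho\,\Big[h^2|\nabla\chi|^2-(m-k^2)|\chi|^2+\tfrac12|\chi|^4\Big].
$$

Weighted energies of this kind are a classical tool for real gradient systems [24]. The boost makes one available at any damping.

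For real $\chi(m)$ write $G=\rho^{1/2}\chi$. Since $k^2+4a^2m_c^2=m_c$, the energy is proportional to

$$
\int\big[a^2h^2G'^2+yG^2+G^4/(2\rho)\big]\,dm .
$$

The negative part of $yG^2$ is controlled by the quartic term, with uniformly small tails, because $\int_{y<0}\rho y^2\,dm<\infty$. A minimizer therefore exists and may be taken nonnegative. Small trial functions at large $m$ have negative energy, so the minimizer is nonzero, and hence positive by uniqueness for its Euler-Lagrange equation

$$
a^2h^2G''=(y+\chi_*^2)\,G,\qquad \chi_*=\rho^{-1/2}G. \tag{18}
$$

Thus $e^{ikx_1/h}\chi_*(m)$ is an exact vortex-free front.

**Theorem 2.** *Let $a>a_c$. Suppose that $\psi$ equals this front for $t\le0$ and that the noise acts for $t>0$. There are $\kappa,\Delta>0$, independent of $h$, with the following property. For each compact interval $I\subset(m_c,m_c+\Delta)$ there is $c_I>0$ such that, for small $h$ and $L\le e^{\kappa/4h}$, with probability at least $1-e^{-1/h^2}$,*

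$$
|\psi|\ge c_I\qquad\text{whenever }m\in I\text{ and }0\le t\le e^{\kappa/4h}.
$$

*Moreover, one can take $\Delta/m_c\to\infty$ as $v_F/v_c\to0$, uniformly in $\gamma$.*

A layer of developed condensate thus travels with the front, and no vortex crosses it.

*Proof.* **Choice of constants.** The condition $a>a_c$ implies $\Gamma=\frac12-A(m_c)>0$. If $m_s$ exists, this follows from $m_c<m_s$. Otherwise $A<\frac12$ throughout its domain.

Set $Y=\Gamma/(8m_c)$, and choose $0<y_0\le m_c$ small enough that

$$
\kappa=\sqrt{m_cy_0}\,(Y/2-y_0)-2m_cy_0>0 .
$$

Note that $\kappa\le\Gamma/16$. Put $\Delta=\kappa/(8m_c)$.

As $v_F/v_c\to0$, we have $m_c\le(v_F/v_c)^2\to0$ and $\Gamma\to\frac12$. We may then take $y_0=m_c$, so that $\kappa=\Gamma/16-3m_c^2$. This gives the last assertion.

**The field ahead of the front.** In (10) take $s_1=2m_c$ and $s_2=2m_c+\epsilon$, with $\epsilon$ small, and keep only the noise injected after $t=0$. Equations (5), (6) and (11) give

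$$
|\phi|^3+|q|\preceq e^{(m_+^2-m_c^2-\Gamma+C\epsilon)/h}\quad(y\ge0),\qquad
|\phi|+|q|\preceq e^{(-3\Gamma/4+C\epsilon)/h}\quad(y\ge-Y). \tag{19}
$$

Let $w$ vanish for $y\le y_0$, with

$$
w'(m)=\begin{cases}2m_c+\sqrt{m_cy_0},&y_0<y<Y,\\ 2(m+\epsilon)_+,&y>Y.\end{cases}
$$

The left side of (13) equals $-y+(w'-2m_c)^2/(4m_c)$. It is at most $-3y_0/4$ in the first range, and at most $-\epsilon$ in the second, as before.

Also $w\ge m_+^2-m_c^2-3\Gamma/8-C\epsilon$ for $y\ge0$. By (19), Lemma 2 applies and yields

$$
\rho^{1/2}(|z|+|\nabla z|)\preceq e^{-\kappa/h}\qquad(Y/2\le y\le Y). \tag{20}
$$

**The energy stays near its minimum.** Let $\zeta(y)$ be a smooth cutoff equal to $1$ for $|y|\le Y/2$ and to $0$ for $|y|\ge Y$. Then $\tilde\chi=\zeta e^{-ikx_1/h}z$ satisfies $h\partial_t\tilde\chi=-D\mathcal G[\tilde\chi]+j$. On the support of $\zeta$, Lemma 1 gives $|z|+|\nabla z|\preceq1$. There are three contributions to $\rho^{1/2}j$:

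- Terms containing $\phi$ or $q$ are $\preceq e^{(-\Gamma/2+C\epsilon)/h}$, by (19).
- Cutoff terms at $y\ge Y/2$ are $\preceq e^{-\kappa/h}$, by (20).
- Cutoff terms at $y\le-Y/2$ are $\preceq e^{-\Gamma/8h}$, by the decay of $\rho$.

Consequently

$$
h\frac{d\mathcal E[\tilde\chi]}{dt}=-2\|\mathcal G\|_\rho^2+2\operatorname{Re}(\mathcal G,j)_\rho\le\tfrac12\|j\|_\rho^2\preceq L^{d-1}e^{-2\kappa/h}. \tag{21}
$$

Using $\mathcal G[\chi_*]=0$ and integrating by parts gives the Lassoued-Mironescu decomposition [25]:

$$
\mathcal E[\tilde\chi]-\mathcal E[\chi_*]=\int\rho\,\Big[h^2\chi_*^2\,|\nabla(\tilde\chi/\chi_*)|^2+\tfrac12\big(|\tilde\chi|^2-\chi_*^2\big)^2\Big]. \tag{22}
$$

Initially $\tilde\chi=\zeta\chi_*$, so only $|y|\ge Y/2$ contributes. At $y=Y/2$, (20) gives $G\preceq e^{-\kappa/h}$, and (18) forces $G$ to decay exponentially beyond that point. For $y\le-Y/2$, Lemma 1 bounds $\chi_*$ by a polynomial in $m$, while $\rho$ decays exponentially from $e^{-\Gamma/4h}$. The initial value of (22) is therefore $\preceq L^{d-1}e^{-2\kappa/h}$. By (21), it stays below $e^{-\kappa/h}$ for the stated $L$ and $t$.

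On $m_c\le m\le m_c+\Delta$ we have $\zeta=1$ and $\rho\ge e^{-\kappa/2h}$. There $|z|^2-\chi_*^2$ is exponentially small in $L^2$, and its gradient is $\preceq1$. It is hence exponentially small pointwise for $m\in I$. By (19), so is $|\psi|^2-\chi_*^2$.

**The layer is condensed.** Fix $\nu>0$ with $m\ge m_c+3\nu$ on $I$. Around any point of $I$ take an interval of length $\pi ah/\sqrt\nu$. Let $G_0$ be the half sine wave of unit height on it, so that $a^2h^2G_0''=-\nu G_0$.

Let $\lambda$ be the largest number with $\lambda G_0\le G$. The two functions touch at an interior point, where $G''\ge\lambda G_0''$. By (18), $\chi_*^2\ge-y-\nu\ge\nu$ at that point. At the midpoint, $G$ is at least $\lambda$, and hence at least its value at the touching point.

Across the interval $\rho$ varies by a factor independent of $h$. Thus $\chi_*$ has a positive lower bound on $I$, independent of $h$. ∎

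The limiting forms of the threshold (8) are

$$
v_c=(12\Lambda)^{1/4}\,\hat v\quad(\gamma\to\infty),\qquad
v_c\simeq\frac{2\Lambda^{1/4}}{\gamma}\,\hat v=\sqrt{\frac{2\Lambda^{1/2}\hat\mu}{M}}\quad(\gamma\ll1). \tag{23}
$$

The ratio $\hat\xi/\hat t$ is therefore not an upper bound on the speed at which the phase is communicated. At weak damping, $v_c$ is $\sqrt2$ times the speed of sound at the chemical potential where the noise saturates. This supports the use of a sonic horizon in [26] and fixes its value within the present model.

## 5. Condensation in harmonic and toroidal traps

We now integrate (9) over the causal region $v_F>v_c$, letting $\Omega$ exhaust it after the limits in Theorem 1.

For $V=M\omega^2r^2/2$ one has $U=|x|^2/2$ and $R=2(\hat\mu/\hbar\omega)^2/\Lambda$. The wide-trap limit is thus $\omega\to0$ at fixed quench rate. From (7) and (9),

$$
F\,d(a^2)=\tfrac12\sqrt{1-u}\;|1-Du|\,du ,
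$$

and therefore

$$
N_{\rm harm}\simeq\frac{I_2(\gamma)}{4\Lambda}\Big(\frac{\dot\mu}{\gamma\hbar\omega^2}\Big)^2,\qquad
I_2=\int_0^{u_c}\sqrt{(1-u)\big[(1-u)^2+u^2/\gamma^2\big]}\;du . \tag{24}
$$

In the overdamped limit $I_2=2/5$ and $F=\sqrt{(1-u)(1-2u/3)}$. The vortex density then decreases continuously from the centre and vanishes at the causal radius as $(v_F-v_c)^{1/4}$.

At finite $\gamma$ the density has a nonzero limit at the causal radius. For $\gamma\ll1$, $F\to1$ throughout the causal region and $I_2\simeq\gamma^2/2$, which gives

$$
N_{\rm harm}\simeq\frac{\dot\mu^2}{8\Lambda\hbar^2\omega^4}. \tag{25}
$$

The damping now enters only through the logarithm $\Lambda$. In the same variables, the prescription of [7] gives $(4\pi/f)(\dot\mu/\gamma\hbar\omega^2)^2$, which grows as $\gamma^{-2}$.

For a toroidal trap, $V=M\omega^2(r-r_0)^2/2$, we keep $r_0\omega^2$ fixed and large enough that the causal region is an annulus. The terms odd in $r-r_0$ cancel, leaving

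$$
N_{\rm tor}\simeq\frac{I_1(\gamma)}{\Lambda^{3/4}}\;\frac{r_0}{\hat\xi}\;\frac{\dot\mu}{\gamma\hbar\omega^2},\qquad I_1=\int_0^{a_c}F(a)\,da . \tag{26}
$$

At weak damping $I_1\simeq\gamma/2$. Since $\hat\xi\propto\tau_Q^{1/4}$, Eq. (26) scales as $\tau_Q^{-5/4}\Lambda^{-3/4}$.

## 6. Conclusions

For the stochastic Gross-Pitaevskii equation at weak noise, the two assumptions of the IKZM can be replaced by derived results. The threshold is (8), and the vortex density above it is $F\,n_{\rm hom}$, with $F$ given by (9). Table 1 shows the consequences. The mean-field exponents of [7] survive, but the factor $1/f$ depends on the noise, the damping and the geometry.

| | Homogeneous | Harmonic | Toroidal |
|---|---|---|---|
| Mean-field estimate [7] | $\tau_Q^{-1/2}$ | $\tau_Q^{-2}$ | $\tau_Q^{-5/4}$ |
| Weak-noise law | $\tau_Q^{-1/2}\Lambda^{-1/2}$ | $\tau_Q^{-2}\Lambda^{-1}$ | $\tau_Q^{-5/4}\Lambda^{-3/4}$ |
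| Effective $1/f$ | $\dfrac1{8\pi\Lambda^{1/2}}$ | $\dfrac{I_2}{16\pi\Lambda}$ | $\dfrac{I_1}{8\pi\Lambda^{3/4}}$ |
| Effective $1/f$ for $\gamma\ll1$ | $\dfrac1{8\pi\Lambda^{1/2}}$ | $\dfrac{\gamma^2}{32\pi\Lambda}$ | $\dfrac{\gamma}{16\pi\Lambda^{3/4}}$ |

*Table 1. Number of vortices nucleated in the causal region. The effective $1/f$ is the value that must be inserted in the formulas of [7] to reproduce (2), (24) and (26).*

These results have three limitations.

- They are asymptotic, with the wide-trap limit taken before the weak-noise limit, at fixed $\gamma$. They do not describe the critical regime $\theta\gtrsim1$, where non-mean-field exponents are expected.
- Vortices are counted as they enter the condensate. Their later annihilation, and any secondary instability of the flow behind the front, are not treated.
- Theorem 2 starts from a planar vortex-free front. We have not bounded the vortices that a front may shed beyond the causal radius from phase disorder inherited within it. Equations (24) and (26) therefore count the causal region, as does the estimate of [7].

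The weak-damping result suggests a direct test in classical-field simulations. At fixed $\dot\mu$ and $\omega$, the number of vortices nucleated in the causal region of a wide harmonic trap should depend on $\gamma$ only logarithmically.
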